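\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}
\title{\bf Cycles of consecutive lengths in graphs of given circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
Bondy and Vince asked what minimum degree forces $k$ cycles of consecutive lengths in a $3$-connected non-bipartite graph. The answer is linear in $k$, because of graphs that have no long cycle. We show that once these graphs are excluded, polylogarithmic connectivity suffices. Every $C(\log k)^{8}$-connected graph with circumference at least $Ck(\log k)^{28}$ contains $k$ cycles of consecutive even lengths, and contains $2k$ cycles of consecutive lengths if it is not bipartite. Here $C$ is an absolute constant. The bound on the circumference is optimal up to the polylogarithmic factor.
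\end{minipage}
\end{center}

\section{Introduction}

A basic problem on cycles in graphs is to decide when the cycle lengths include a long run of consecutive (even or odd) integers. Bondy and Vince~\cite{BV} proved that every $3$-connected non-bipartite graph has two cycles of consecutive lengths, and asked whether a large minimum degree forces $k$ such cycles. Fan~\cite{Fan} showed that it does. After improvements by Liu and Ma~\cite{LM} and by Gao, Huo, Liu and Ma~\cite{GHLM}, the sharp form was obtained by Lin, Wang and Zhou~\cite{LWZ} for $k\ge6$ and by Li and Zhan~\cite{LZ} for $k\in\{4,5\}$: minimum degree $k$ suffices, with $K_{k+1}$ as the only exception. Further sharp results of this type appear in~\cite{BGLP,LMZ}. Lin, Wang and Zhou also raised the wider problem of finding necessary or sufficient conditions for $k$ cycles of consecutive lengths.

In all of these results the number of lengths is linear in the minimum degree $d$. This cannot be avoided, even for $d$-connected graphs, as $K_{d+1}$ and $K_{d,n}$ show. However, these two graphs have few cycle lengths for a trivial reason: their \emph{circumference}, the length of a longest cycle, is at most $2d$. It is natural to ask whether this is the only obstruction.

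Longer runs are known in graphs of large girth~\cite{SV}, and in large sublinear expanders with no large once-subdivided clique~\cite{LiuMont}, but those bounds are not tied to the circumference. The two results closest to our question lie at opposite ends of the range of densities. Gould, Haxell and Scott~\cite{GHS} proved that a large $n$-vertex graph of minimum degree at least $\varepsilon n$ has cycles of all even lengths from $4$ up to its longest even cycle length minus a constant depending on $\varepsilon$. Lyngsie and Merker~\cite{LyM} proved that for odd $k$, every sufficiently large $3$-connected cubic graph has cycles of all lengths modulo $k$.

Our main result shows that a long cycle is nearly enough, with no assumption on the order, girth or maximum degree. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every integer $k\ge2$. Let $G$ be a $C(\log k)^8$-connected graph with circumference at least $Ck(\log k)^{28}$. Then $G$ contains $k$ cycles of consecutive even lengths. If $G$ is non-bipartite, then $G$ contains $2k$ cycles of consecutive lengths.
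\end{theorem}

A graph with $k$ cycles of consecutive even lengths has circumference at least $2k+2$. Thus, for graphs of polylogarithmic connectivity, the obvious necessary condition is also sufficient up to a polylogarithmic factor. Choosing $k$ as large as the hypotheses allow gives the following.

\begin{corollary}\label{cor:main}
Let $d\ge3$ and let $G$ be a $d$-connected graph with circumference $c$. Then $G$ contains at least
\[
\left\lfloor\min\left\{\frac{c}{C(\log c)^{28}},\ 2^{(d/C)^{1/8}}\right\}\right\rfloor
\]
cycles of consecutive even lengths. If $G$ is non-bipartite, then it contains twice as many cycles of consecutive lengths.
\end{corollary}

(When the displayed number is $1$, this follows from~\cite{BV} and the existence of an even cycle.) So a $d$-connected graph with a long enough cycle has a run of length exponential in a power of $d$, where the results on minimum degree give a run of length linear in $d$. Theorem~\ref{thm:main} also shows that the graphs it covers have cycles of all even lengths modulo $k$, and of all lengths modulo $k$ unless they are bipartite. Without a long cycle, these conclusions need minimum degree linear in $k$; see~\cite{GHLM}.

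We reduce Theorem~\ref{thm:main} to two results. An \emph{$(n,L)$-frame} in $G$ consists of a set $K\subseteq V(G)$ such that $G[K]$ is $40n$-connected, $n$ disjoint cycles in $G-K$ of length at least $L$ each, and a matching of $2n$ edges in which two edges join each of these cycles to $K$.

\begin{theorem}\label{thm:frame}
There is a constant $C_1$ such that, for all positive integers $n$ and $L$, every $C_1n^4$-connected graph with circumference at least $C_1n^{14}L$ contains an $(n,L)$-frame.
\end{theorem}

\begin{theorem}\label{thm:run}
Let $k\ge2$ be an integer, and put $m=\lceil\log k\rceil$, $h=108(m+1)$ and $n=8h^2$. Let $G$ be a $4n$-connected graph containing an $(n,3\cdot2^m)$-frame. Then $G$ contains $k$ cycles of consecutive even lengths, and it contains $2k$ cycles of consecutive lengths if it is non-bipartite.
\end{theorem}

Since $n=O((\log k)^2)$ and $3\cdot2^m<6k$ in Theorem~\ref{thm:run}, these two results together imply Theorem~\ref{thm:main}.

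The idea is to build a cycle that can be rerouted independently in $O(\log k)$ places, with changes in length of every order of magnitude up to $k$. Local reroutings of this kind underlie the adjusters of Liu and Montgomery~\cite{LiuMont} and the necklaces of Lyngsie and Merker~\cite{LyM}, and we borrow both terms. The difficulty is that deleting a single long adjuster may destroy the connectivity of the graph. We therefore allow each new adjuster to end on the structure already built. We make many more adjusters than we need, and resolve all conflicts at the end.

Section~\ref{sec:pre} collects notation and tools. Theorem~\ref{thm:frame} is proved in Section~\ref{sec:frame} and Theorem~\ref{thm:run} in Section~\ref{sec:run}. Section~\ref{sec:remarks} discusses what remains open.

\section{Notation and preliminaries}\label{sec:pre}

Graphs are finite and simple, and undefined terms are as in~\cite{Diestel}. We write $[n]=\{1,\dots,n\}$, and $|Q|$ for the length of a cycle $Q$. Disjoint means vertex-disjoint. An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last vertex.

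Let $K\subseteq V(G)$. A \emph{$K$-strand} is a path that meets $K$ exactly in its first vertex. A \emph{$K$-ear} is a path with at least one edge that meets $K$ exactly in its two ends. For a cycle $Q$, a \emph{$Q$-ear} is a $V(Q)$-ear that is not an edge of $Q$. It forms two \emph{new cycles} with the two arcs of $Q$ between its ends.

A \emph{$K$-adjuster} consists of a cycle $Q$ in $G-K$ and two disjoint $V(Q)$--$K$ paths. Its \emph{ends} are its two vertices in $K$. It contains exactly two paths between its ends, and its \emph{difference} is the absolute difference of their lengths.

We use Menger's theorem in its augmenting form (see~\cite[Section 3.3]{Diestel}). Suppose that there are $t$ disjoint $A$--$B$ paths, and let $\mathcal P$ be a set of fewer than $t$ disjoint $A$--$B$ paths. Then there are $t$ disjoint $A$--$B$ paths whose ends include all ends of the paths in $\mathcal P$. We also use that a digraph of maximum out-degree $\Delta$ has a $2\Delta$-degenerate underlying graph. Hence it has an independent set containing at least a fraction $1/(2\Delta+1)$ of its vertices.

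We need four published results.

\begin{lemma}[Mader~\cite{Mader}]\label{lem:mader}
Every graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{lemma}

\begin{lemma}[K\"uhn and Osthus~\cite{KO}]\label{lem:KO}
The vertex set of every $2^{16}\ell^2$-connected graph can be partitioned into non-empty sets $S$ and $T$ that both induce $\ell$-connected subgraphs, so that every vertex of $S$ has at least $\ell$ neighbors in $T$.
\end{lemma}

\begin{lemma}[Bondy and Locke~\cite{BL}]\label{lem:BL}
A $3$-connected graph with a path of length $\ell$ has a cycle of length at least $2\ell/5$.
\end{lemma}

Thomas and Wollan~\cite{TW} proved that every $10t$-connected graph is $t$-linked. We use this in a form that allows pairs to share vertices.

\begin{lemma}\label{lem:link}
Let $H$ be $14t$-connected, and let $u_i\ne v_i$ be vertices of $H$ for $i\in[t]$. Then $H$ has $u_i$--$v_i$ paths, $i\in[t]$, whose interiors are pairwise disjoint and contain none of the vertices $u_j,v_j$.
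\end{lemma}

\begin{proof}
For each of the $2t$ entries of the list $u_1,v_1,\dots,u_t,v_t$, choose a neighbor that is not in the list, making all choices distinct. Delete the vertices of the list and link the chosen neighbors in the remaining $12t$-connected graph.
\end{proof}

The next lemma resolves the conflicts mentioned in the introduction, and will be used twice. The pairing in its proof is standard; compare~\cite{LyM}.

\begin{lemma}\label{lem:return}
Let $K\subseteq V(G)$, and let $T_1,\dots,T_n$ be disjoint trees in $G$ of maximum degree at most three. Suppose that $T_i$ meets $K$ in exactly one vertex $r_i$, which is a leaf of $T_i$. Let $I\subseteq[n]$, and for $i\in I$ let $t_ix_i$ be an edge with $t_i\in V(T_i)$ and $x_i\notin V(T_i)$. Suppose that the vertices $x_i$ are distinct, that none of them is among $r_1,\dots,r_n$, and that each of them either lies in $K$ or has degree at most two in some $T_j$.

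Then there are $x_i$--$K$ paths $Q_i$ disjoint from $T_i$, $i\in I$, and a digraph on $I$ of maximum out-degree at most three, such that $T_i\cup Q_i$ and $T_j\cup Q_j$ are disjoint whenever $i$ and $j$ are distinct and non-adjacent.
\end{lemma}

\begin{proof}
If $x_i\in K$, let $Q_i$ be the single vertex $x_i$. This vertex lies in none of the trees.

For $c\in[n]$, let $X_c$ consist of the vertices $x_i$ in $T_c$, together with $r_c$ if their number is odd. Pair up $X_c$ so that the paths of $T_c$ joining the pairs have least total length. These paths are edge-disjoint, since two paths with a common edge could be replaced by two with a smaller total length. They are then disjoint, because $T_c$ has maximum degree at most three and the vertices of $X_c$ have degree at most two.

For $x_i\in V(T_c)$, write $c(i)=c$, and let $\Pi_i$ be the path of this pairing with end $x_i$. If its other end is $r_c$, put $Q_i=\Pi_i$. If its other end is $x_j$, write $\pi(i)=j$. Let $Q_i$ consist of $\Pi_i$, the edge $x_jt_j$, and the path from $t_j$ to $r_j$ in $T_j$. The indices $i,j,c$ are distinct, so $Q_i$ is an $x_i$--$K$ path disjoint from $T_i$.

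Draw arcs from $i$ to each of $c(i)$, $\pi(i)$ and $\pi(c(i))$ that is defined and belongs to $I$. For $x_i\notin K$, the vertices of $T_i\cup Q_i$ lie in $T_i\cup T_{\pi(i)}\cup\Pi_i$, where $T_{\pi(i)}$ is omitted if $\pi(i)$ is undefined. Let $i\ne j$, and note that $\pi$ is an involution on its domain. If $T_i\cup T_{\pi(i)}$ meets $T_j\cup T_{\pi(j)}$, or $\Pi_i$ meets $\Pi_j$, then $j=\pi(i)$. If $\Pi_i$ meets $T_j$, then $j=c(i)$. If $\Pi_i$ meets $T_{\pi(j)}$, then $j=\pi(c(i))$. The remaining cases are symmetric, so the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:frame}}\label{sec:frame}

We first turn one long path into many disjoint long strands. We then extend the strands to ears and close the ears into cycles.

\subsection{Disjoint long strands}

Claim~\ref{cl:fronts} below is a version of the familiar sweep along a unique linkage, which goes back to Robertson and Seymour~\cite{RS}.

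\begin{lemma}\label{lem:strands}
Let $N$ and $L$ be positive integers and let $M=48N^4$. Let $G$ be an $M$-connected graph, and let $K\subseteq V(G)$ with $|K|\ge M$. If $G-K$ has a path on $16N^2M^3L$ vertices, then $G$ contains $N$ disjoint $K$-strands of length at least $L$.
\end{lemma}

\begin{proof}
Let $P$ be such a path, and put $w=2M^2L$. Cut $P$ into $M$ disjoint subpaths $A_1,\dots,A_M$ of equal order. Cut each $A_a$ into $8N^2$ disjoint subpaths on $w$ vertices, called \emph{pieces}. Pick a vertex $y_a$ on each $A_a$.

By Menger's theorem there are $M$ disjoint $K$--$\{y_1,\dots,y_M\}$ paths. Choose them with as few edges outside $P$ as possible, and call them \emph{rows}. Let $R_a$ be the row ending at $y_a$, directed away from $K$.

A \emph{segment} is a component of the graph $P\cap R_a$ for some $a$. The segments of a row are linearly ordered along it, and the edge of a row that leaves a segment is not in $P$. A \emph{rung} is a subpath of $P$ with at least one edge whose ends lie on rows, but which has no edge and no inner vertex on a row. Since $P$ is a path, a rung joins two different segments. A \emph{front} is a choice of one segment from each row.

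\begin{claim}\label{cl:fronts}
There is a sequence of fronts $\Phi_1,\Phi_2,\dots$ that starts with the first segments of all rows and ends with the last segments, with the following properties. Each front arises from the previous one by replacing one segment with the next segment of its row. The two segments joined by any rung belong to a common front.
\end{claim}

\noindent\emph{Proof.}
Given a front, say that a segment is \emph{ahead} if it comes after the front segment of its row. Let $J$ be the set of rows whose front segment is not their last, and suppose that $J\neq\emptyset$. We show that for some row in $J$, no rung joins its front segment to a segment ahead.

Otherwise, for each $R\in J$ choose a rung $e_R$ from the front segment of $R$ to a segment ahead, on a row $f(R)$. Then $f(R)\in J$, so the map $f$ has a cycle $J_0$, possibly of length one. For each $R\in J_0$, follow $R$ up to $e_R$, traverse $e_R$, and follow $f(R)$ to its end. Together with the rows outside $J_0$, these paths are $M$ disjoint $K$--$\{y_1,\dots,y_M\}$ paths. They use no new edge outside $P$, and they miss the edge leaving the front segment of each row in $J_0$. This contradicts the choice of the rows.

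Starting with the first segments, we can therefore always advance a row whose front segment has no rung to a segment ahead. Consider two segments joined by a rung. When the first of them leaves the front, the other is not ahead, so it is in the front. If neither ever leaves, then both are in the last front.
\hfill$\blacksquare$
\smallskip

Call the indices of the fronts \emph{times}. Each segment belongs to the front during an interval of times. Claim~\ref{cl:fronts} has three consequences.
\begin{itemize}
\item[(a)] Every rung joins two different rows.
\item[(b)] Rungs between the same two rows, no two of which share a segment, occur in the same order on both rows.
\item[(c)] For a subpath $B$ of $P$, the set of times at which some front segment meets $B$ is an interval. We call it the \emph{span} of $B$.
\end{itemize}
Indeed, (a) holds because a front has only one segment on each row. For (b), order the rungs by a time at which both of their segments are in the front. For (c), note that consecutive segments along $B$ are joined by a rung.

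Call a subpath of $P$ \emph{wide} if it meets at least $2N$ rows.

\begin{claim}\label{cl:wide}
Let $\mathcal B$ be a family of disjoint wide subpaths of $P$, each with at least $w$ vertices, which together meet at most $r$ rows, where $r\ge1$. If $|\mathcal B|\ge4N^2r$, then the conclusion of the lemma holds.
\end{claim}

\noindent\emph{Proof.}
A wide subpath that meets a segment contains one of its ends, so each segment meets at most two members of $\mathcal B$. Hence each time lies in at most $2r$ of their spans. Since spans are intervals, there are $2N^2$ members with pairwise disjoint spans. List them in the order of their spans. On every row, the segments meeting an earlier member of the list strictly precede those meeting a later member. Divide the list into $N$ consecutive groups of $2N$ members.

We construct one strand from each group in turn. At the start every row is \emph{live}, and each group will turn at most two rows \emph{dead}. We maintain that the strands found so far lie in the union of the dead rows and the members of the groups already used. We also maintain that, on each row, these strands use only vertices preceding all segments that meet later groups.

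Consider the next group. At most $2N-2$ rows are dead. Let $\Lambda$ initially be the set of live rows, and examine the members $B$ of the group in order. Being wide, $B$ meets a row in $\Lambda$. If $B$ also meets a row outside $\Lambda$, then some rung contained in $B$ joins a row in $\Lambda$ to a row outside $\Lambda$. In that case add the latter row to $\Lambda$, record this rung for it, and go on to the next member. This happens at most $2N-2$ times, so we reach a member $B$ that meets only rows in $\Lambda$.

Every row $R\in\Lambda$ can now be reached from $K$ before its first segment meeting $B$. To do so, start on a live row, move forward along rows, and change rows through recorded rungs. These rungs lie in successive members of the group before $B$, and each leads to a new dead row.

Each vertex of $B$ lies on a row, or in the interior of a rung contained in $B$, or in one of the two maximal end-subpaths of $B$ that avoid all rows. Since $w\ge ML+2L+M(M-1)L$, one of the following holds.
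\begin{itemize}
\item Some row $R$ contains at least $L$ vertices of $B$. We reach $R$ and follow it to the last of these vertices.
\item One of the two end-subpaths has at least $L$ vertices. Let $R$ be the row containing the vertex of $B$ next to it. We reach $R$, follow it to that vertex, and then follow the end-subpath.
\item For two rows $R$ and $R'$, the rungs in $B$ between them have at least $2L$ inner vertices in total. Number all rungs of $B$ along $B$. Two rungs that share a segment have consecutive numbers. By keeping one parity, we obtain rungs between $R$ and $R'$ that share no segment and have at least $L$ inner vertices in total. We reach $R$ and traverse all of these rungs in the order given by (b), moving forward alternately along $R$ and $R'$.
\end{itemize}
In each case we obtain a $K$-strand of length at least $L$. (In the last case, any earlier visit to $R'$ ended before the first segment of $R'$ meeting $B$.) The strand uses dead rows only from segments meeting the current group onward, so it avoids the earlier strands. Declare dead the row on which it started and, in the last case, the row $R'$. The conditions above are maintained, and after $N$ groups we are done.
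\hfill$\blacksquare$
\smallskip

We finish the proof by considering two cases.
\smallskip

{\bf Case 1.} For at least $M/2$ indices $a$, all pieces of $A_a$ are wide.
\smallskip

There are then at least $4N^2M$ wide pieces, and Claim~\ref{cl:wide} applies with $r=M$.
\smallskip

{\bf Case 2.} For at least $M/2$ indices $a$, some piece of $A_a$ is not wide.
\smallskip

For each such $a$, extend this piece inside $A_a$ one vertex at a time, until it becomes wide or equals $A_a$. Call the resulting path $B_a$. It has at least $w$ vertices and meets at most $2N$ rows. If it is not wide, then it meets $R_a$. Form a bipartite graph by joining each $B_a$ to the rows that it meets.

Suppose that this graph has a matching of size $4N^2$. On the matched paths, draw an arc from $B_a$ to $B_b\neq B_a$ if $B_a$ meets the row matched to $B_b$. Out-degrees are at most $2N-1$, so there is an independent set of size $N$. For each $B_a$ in this set, follow its matched row to the first vertex on $B_a$, and continue along the longer of the two parts of $B_a$. This gives $N$ disjoint strands of length at least $w/2\ge L$.

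If there is no such matching, then fewer than $4N^2$ of the paths $B_a$ are not wide, since these can be matched to their own rows $R_a$. Moreover, K\"onig's theorem gives a vertex cover of size less than $4N^2$. At least $M/2-8N^2\ge16N^4$ of the paths $B_a$ are wide and lie outside the cover. All rows that they meet belong to the cover, so Claim~\ref{cl:wide} applies with $r=4N^2$.
\end{proof}

\subsection{From strands to a frame}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:frame}}]
Put
\[
N=14n,\qquad M=48N^4,\qquad t=\max\{M,\,2^{16}(50n)^2\},\qquad p=640N^2M^3L.
\]
Then $t=O(n^4)$ and $p=O(n^{14}L)$. It suffices to find an $(n,L)$-frame in a $12t$-connected graph $G$ with circumference at least $3p$.

A longest cycle contains three disjoint paths on $p$ vertices. Every edge of $G$ avoids at least one of them. So for one of these paths $P$, the graph $G-V(P)$ has at least a third of the edges of $G$, and hence has average degree at least $4t$. By Lemma~\ref{lem:mader}, some set $K_0$ disjoint from $P$ induces a $t$-connected subgraph. Lemma~\ref{lem:strands} now gives disjoint $K_0$-strands $T_1,\dots,T_N$ of length at least $40L$. Let $r_i$ be the first vertex of $T_i$.

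\begin{claim}\label{cl:ears}
There are $n$ disjoint $K_0$-ears of length at least $L$.
\end{claim}

\noindent\emph{Proof.}
We perform $N/2$ steps. Each step replaces one strand $T_i$ by another strand starting at $r_i$, and selects a neighbor $x_i$ of its last vertex. Call $i$ \emph{fresh} if $T_i$ has not been replaced and contains no selected vertex. Each step spoils at most two fresh indices, so a fresh index $i$ is available at every step. Put
\[
F=K_0\cup\bigcup_{j\ne i}V(T_j),
\]
and let $Z\subseteq F$ consist of $r_1,\dots,r_N$ and the vertices selected so far. As $|Z|\le2N$, the graph $G-Z$ is $3$-connected and $F\setminus Z\neq\emptyset$. Let $H$ be the component of $G-F$ containing $T_i-r_i$. We find a path of length at least $L$ from $r_i$ to $F\setminus Z$ with its interior in $H$.

Add a new triangle to $H$, and join all three of its vertices to every vertex of $H$ that has a neighbor in $F\setminus Z$. The resulting graph is $3$-connected. Indeed, after deleting at most two vertices, every remaining vertex of $H$ can still reach $F\setminus Z$ in $G-Z$, and so can reach the triangle. By Lemma~\ref{lem:BL}, this graph has a cycle of length at least $16L-1$.

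Suppose first that the cycle meets the triangle. Then it contains a path in $H$ with at least $(16L-4)/3\ge4L$ vertices, both of whose ends have neighbors in $F\setminus Z$. Go from $r_i$ through $H$ to the first vertex of this path, follow the longer part of the path, and end in $F\setminus Z$. Suppose instead that the cycle lies in $H$. It is joined to $r_i$ by a path through $H$. By the augmenting form of Menger's theorem in $G-(Z\setminus\{r_i\})$, there are two disjoint paths from the cycle to $F$, one ending at $r_i$ and the other in $F\setminus Z$. Combine them with the longer arc of the cycle between them.

In both cases we have the required path. Select its last vertex as $x_i$, and replace $T_i$ by the rest of the path. The strands remain disjoint. A strand containing a selected vertex is never replaced afterward.

After $N/2=7n$ steps, Lemma~\ref{lem:return} applies to the set $I$ of replaced indices, with $t_i$ the last vertex of $T_i$. The digraph it gives has an independent set of size $n$. For $i$ in this set, the paths formed by $T_i$, $t_ix_i$ and $Q_i$ are the desired ears.
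\hfill$\blacksquare$
\smallskip

Apply Lemma~\ref{lem:KO} to $G[K_0]$ with $\ell=50n$, obtaining a partition $K_0=S\cup T$. Let $K$ be obtained from $S$ by deleting the ends of the $n$ ears. Then $G[K]$ is $40n$-connected.

Choose distinct vertices $a_1,b_1,\dots,a_n,b_n\in K$. For each of them, and for each end of an ear that lies in $S$, choose a neighbor in $T$. We can make these neighbors distinct from each other and from the ends of the ears. Let $a_i'$ and $b_i'$ be the neighbors chosen for $a_i$ and $b_i$. Using the other chosen neighbors, extend the $i$th ear to a path with ends $u_i,v_i\in T$.

Now apply Lemma~\ref{lem:link} in $G[T]$ to the $3n$ pairs $(u_i,a_i')$, $(a_i',b_i')$ and $(b_i',v_i)$. This closes the extended ears into $n$ disjoint cycles in $G-K$, each of length at least $L$. Together with $K$ and the edges $a_ia_i'$ and $b_ib_i'$, they form an $(n,L)$-frame.
\end{proof}

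\section{Proof of Theorem~\ref{thm:run}}\label{sec:run}

\subsection{Finding one adjuster}

The next lemma adapts the extremal argument for non-separating cycles used by Thomassen and Toft~\cite{TT} and by Bondy and Vince~\cite{BV}. We need a version that reserves a path to a prescribed vertex and applies to an arbitrary family of cycles.

\begin{lemma}\label{lem:cycle}
Let $G$ be a $4$-connected graph, let $F\subseteq V(G)$ with $|F|\ge2$, and let $a\in F$. Let $\mathcal C$ be a family of cycles in $G-F$, at least one of which can be reached from $a$ by a path with no other vertex in $F$. Then some $Q\in\mathcal C$ has one of the following properties.
\begin{itemize}
\item[{\rm(i)}] There is a $Q$-ear in $G-F$ for which neither new cycle belongs to $\mathcal C$.
\item[{\rm(ii)}] There is a vertex $x\in V(Q)$ such that, for every $y\in V(Q)\setminus\{x\}$, there are two disjoint $V(Q)$--$F$ paths, one from $x$ to $a$ and the other from $y$ to $F\setminus\{a\}$.
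\end{itemize}
\end{lemma}

\begin{proof}
Consider the sets $W$ with $F\setminus\{a\}\subseteq W\subseteq V(G)\setminus\{a\}$ such that
\begin{itemize}
\item every component of $G[W]$ meets $F\setminus\{a\}$, and
\item the component of $G-W$ containing $a$ contains a member of $\mathcal C$.
\end{itemize}
The set $F\setminus\{a\}$ qualifies. Choose $W$ maximal, let $Y$ be the component of $G-W$ containing $a$, and let $Q\in\mathcal C$ lie in $Y$. Let $X$ be the set of vertices of $Y-a$ that have a neighbor in $W$. By maximality, for every $z\in X$ the component of $Y-z$ containing $a$ contains no member of $\mathcal C$.

Fix an $a$--$V(Q)$ path $S$ in $Y$, and let $x$ be its last vertex. Call $z\in V(Y)$ a \emph{gate} if $z=a$ or if $Y-z$ has no path from $a$ to $Q-z$. Every gate lies on $S$. Let $z_0$ be the last gate on $S$, and let $Y'$ be the component of $Y-z_0$ containing $Q-z_0$. Then $Y'$ contains no gate, and in particular it avoids $F$. Put $X'=X\cap V(Y')$.

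If $z\in X'$, then $z$ is not a gate, so $Q-z$ lies in the component of $Y-z$ containing $a$. Therefore
\begin{equation}\label{eq:hit}
\text{for $z\in X'$, every member of $\mathcal C$ that lies in $Y$ and meets $Q-z$ contains $z$.}
\end{equation}
In particular, $X'\subseteq V(Q)$.
\smallskip

{\bf Case 1.} Every vertex of $Q-z_0$ belongs to $X'$.
\smallskip

If $z_0$ lies on $Q$, then $z_0=x$. So every $y\in V(Q)\setminus\{x\}$ has a neighbor in $W$, from which $F\setminus\{a\}$ can be reached inside $G[W]$. Together with $S$, this gives (ii).
\smallskip

{\bf Case 2.} Some vertex $p$ of $Q-z_0$ does not belong to $X'$.
\smallskip

A path from $p$ to $W$ that avoids $z_0$ stays in $Y'$ until it enters $W$, and it enters $W$ from a vertex of $X'$. Since $G$ is $4$-connected, it follows that $|X'|\ge3$. Let $u$ and $v$ be the first vertices of $X'$ met on going around $Q$ from $p$ in the two directions. Let $J$ be the set of inner vertices of the arc of $Q$ between $u$ and $v$ that contains $p$.

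There is a path from $p$ to $W$ in $G-\{u,v,z_0\}$. It enters $W$ from a vertex of $X'\setminus\{u,v\}$, so it contains a $Q$-ear in $Y'$ from $J$ to $V(Q)\setminus(J\cup\{u,v\})$. One of the two new cycles misses $u$ and the other misses $v$. Both lie in $Y$ and meet $J$. By~\eqref{eq:hit}, neither belongs to $\mathcal C$, which gives (i).
\end{proof}

\begin{lemma}\label{lem:adjuster}
Let $G$ be a $4$-connected graph, and let $F\subseteq V(G)$ with $|F|\ge3$.
\begin{itemize}
\item[{\rm(1)}] If $G-F$ contains an odd cycle, then there is an $F$-adjuster with difference $1$.
\item[{\rm(2)}] Let $Q_0$ be a cycle in $G-F$ that is joined to two vertices $a,b\in F$ by two disjoint edges. Then there is an $F$-adjuster with an end in $\{a,b\}$ and difference $1$ or $2$. For every integer $\sigma$ with $6\le\sigma\le|Q_0|$, there is also an $F$-adjuster with an end in $\{a,b\}$ and difference between $\sigma/3$ and $2\sigma$.
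\end{itemize}
\end{lemma}

\begin{proof}
In outcome (ii) of Lemma~\ref{lem:cycle}, choosing $y$ at distance $j$ from $x$ on $Q$ gives an $F$-adjuster with end $a$ and difference $|Q|-2j$. Here $j$ can be any integer with $1\le j\le|Q|/2$.

For (1), let $\mathcal C$ consist of the odd cycles of $G-F$. Let $a\in F$ have a neighbor in a component of $G-F$ containing one of them. An ear of an odd cycle always creates an odd new cycle, so (ii) holds, and we take $j=(|Q|-1)/2$.

For the first assertion of (2), let $\mathcal C$ consist of all cycles of $G-F$. Again (ii) holds, and we take $j=\lfloor(|Q|-1)/2\rfloor$.

For the second assertion, call a cycle of $G-F$ \emph{attached} if it is joined to $\{a,b\}$ by two disjoint paths in $G-(F\setminus\{a,b\})$. Let $\mathcal C$ consist of the attached cycles of length at least $\sigma$, so that $Q_0\in\mathcal C$. If (ii) holds, we can make the difference $\sigma-2$ or $\sigma-3$, which is at least $\sigma/3$.

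Suppose that (i) holds. The union of $Q$ and the ear is $2$-connected, so in $G-(F\setminus\{a,b\})$ no single vertex separates a new cycle from $\{a,b\}$. By Menger's theorem, both new cycles are attached. Hence both are shorter than $\sigma$, and so $\sigma\le|Q|<2\sigma$. By the augmenting form of Menger's theorem, there are three disjoint $V(Q)$--$F$ paths, two of which end at $a$ and $b$. Some two of the three paths start at distance at most $|Q|/3$ on $Q$. With $Q$ they form an $F$-adjuster that has an end in $\{a,b\}$ and difference between $|Q|/3$ and $|Q|$.
\end{proof}

\subsection{Assembling the adjusters}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:run}}]
Let the frame consist of the set $K$ and the cycles $D_1,\dots,D_n$, where the matching joins $D_i$ to $a_i,b_i\in K$. An adjuster has \emph{type $0$} if its difference is $1$ or $2$. For $j\in[m]$, it has \emph{type $j$} if its difference lies between $2^j$ and $6\cdot2^j$. An adjuster may qualify for several types, and we always use it for just one of them.

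\begin{claim}\label{cl:many}
There are $h=108(m+1)$ disjoint $K$-adjusters, $108$ for each type $j\in\{0,1,\dots,m\}$.
\end{claim}

\noindent\emph{Proof.}
Set up $h$ \emph{slots}, $108$ for each type. We build $4h$ candidates for each slot, in $4h^2=n/2$ steps.

Initially, let $T_i$ be a path that starts at $r_i=a_i$, takes the matching edge to $D_i$, and runs through all vertices of $D_i$. Put $Z=\{a_1,b_1,\dots,a_n,b_n\}$. Each step will replace one $T_i$ by a tree, select a vertex $x_i$, and add at most two vertices to $Z$. Thus $|Z|\le3n$ throughout. As before, call $i$ \emph{fresh} if $T_i$ has not been replaced and contains no selected vertex. A fresh index $i$ is available at every step.

Suppose that the current step is for a slot of type $j$. Put
\[
F=K\cup\bigcup_{i'\ne i}V(T_{i'}),\qquad Z'=Z\setminus\{a_i,b_i\}.
\]
Then $Z\subseteq F$, the cycle $D_i$ avoids $F$, and $G-Z'$ is $4$-connected. Apply Lemma~\ref{lem:adjuster}(2) to $G-Z'$, $F\setminus Z'$ and $D_i$, taking $\sigma=3\cdot2^j$ if $j\ge1$. We obtain an $F$-adjuster $A_i$ of type $j$ that avoids $Z'$ and has an end in $\{a_i,b_i\}$. Redefine $r_i$ to be such an end. Select the other end as $x_i$, and let $t_i$ be its neighbor in $A_i$.

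From $A_i-x_i$, delete an edge of the cycle at the vertex where the path from $r_i$ arrives. Replace $T_i$ by the resulting tree. It has maximum degree at most three, it has at most one vertex of degree three, and $r_i$ is a leaf. Add $x_i$ and the vertex of degree three, if there is one, to $Z$.

The trees remain disjoint, and a tree containing a selected vertex is never replaced afterward. By the definition of $Z$, the selected vertices are distinct, none of them is among $r_1,\dots,r_n$, and none has degree three in a tree. So at the end Lemma~\ref{lem:return} applies to the set $I$ of replaced indices. For $i\in I$, the graph $A_i\cup Q_i$ is a $K$-adjuster with the same difference as $A_i$, and it has the same vertex set as $T_i\cup Q_i$.

For each slot, choose one of its $4h$ candidates uniformly and independently. The digraph of Lemma~\ref{lem:return} has at most $12h^2$ arcs. The expected number of arcs with both ends chosen is therefore at most $12h^2/(4h)^2<1$. Some choice is an independent set, and it gives the required adjusters.
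\hfill$\blacksquare$
\smallskip

Divide these adjusters into nine families, each with twelve adjusters of every type. Divide the families into three triples. For each triple, arrange its adjusters in a cyclic order in which each family is consecutive. Fix a vertex $z\in K$ that is not an end of an adjuster.

We apply Lemma~\ref{lem:link} in $G[K]$ to $h+3$ pairs. The first $h$ paths join consecutive adjusters end to end, and produce three disjoint $2$-connected graphs $N_1,N_2,N_3$, which we call \emph{necklaces}. The other three paths $S_1,S_2,S_3$ join $z$ to a vertex of $N_1,N_2,N_3$, respectively. The connected graphs $N_i\cup S_i$ pairwise meet only in $z$.

The adjusters of one family, with the paths joining them to each other, form a \emph{stretch}. Each necklace contains three disjoint stretches, and each stretch is attached to the rest of its necklace only at its two ends.

\begin{claim}\label{cl:sums}
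In every stretch, the lengths of the paths between its two ends include a sequence $\ell_0<\ell_1<\dots<\ell_s$ with $\ell_s-\ell_0\ge2k$ and $\ell_{i}-\ell_{i-1}\le2$ for all $i\in[s]$.
\end{claim}

\noindent\emph{Proof.}
List the differences $\delta_1,\delta_2,\dots$ of the adjusters in the stretch by increasing type. Those of type $0$ are at most $2$. The twelve differences of type $j$ have sum at least $12\cdot2^j$, and no difference of type $j+1$ exceeds this number. Hence $\delta_i\le2+\sum_{i'<i}\delta_{i'}$ for all $i$. By induction on $i$, consecutive subset sums of $\delta_1,\dots,\delta_i$ differ by at most $2$. The sum of all the differences is at least $12\cdot2^m\ge2k$. The claim follows, since the routes through different adjusters can be chosen independently.
\hfill$\blacksquare$
\smallskip

{\bf Case 1.} $G$ is bipartite.
\smallskip

Fix a stretch, and fix a path between its ends through the rest of its necklace. By Claim~\ref{cl:sums}, we obtain cycle lengths that range over an interval of length at least $2k$ with gaps of at most $2$. All of them are even, so they include $k$ consecutive even integers.
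\smallskip

{\bf Case 2.} $G$ is non-bipartite.
\smallskip

Take a spanning tree of each $N_i\cup S_i$, and extend the union of these three trees to a spanning tree $T$ of $G$. The path in $T$ from any vertex to $z$ meets at most one necklace. Since $G$ is non-bipartite, some edge of $G$ joins two vertices whose distances from $z$ in $T$ have the same parity. This edge forms an odd cycle with $T$, and that cycle meets at most two necklaces. We may assume that it avoids $N_1$.

By Lemma~\ref{lem:adjuster}(1), there is a $V(N_1)$-adjuster $A$ with difference $1$. Let $a$ and $a'$ be its ends. One of the three stretches of $N_1$ contains neither $a$ nor $a'$. Replace this stretch by a single edge $e$ between its ends. The resulting graph is $2$-connected, so it has an $a$--$a'$ path through $e$.

In this path, replace $e$ by any of the paths from Claim~\ref{cl:sums}, and close it into a cycle through either of the two routes in $A$. For some fixed integer $x$, we obtain cycles of lengths $x+\ell_i$ and $x+\ell_i+1$ for all $0\le i\le s$. These numbers fill the interval from $x+\ell_0$ to $x+\ell_s+1$. Thus $G$ contains $2k$ cycles of consecutive lengths, and $k$ of them have consecutive even lengths.
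\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that in a graph of polylogarithmic connectivity, the circumference determines the longest run of consecutive even cycle lengths up to a polylogarithmic factor. The same holds for runs of consecutive lengths in non-bipartite graphs. Theorem~\ref{thm:main} assumes connectivity rather than minimum degree, so it does not contain the sharp results of~\cite{GHLM,LWZ,LZ}. We have not tried to optimize the exponents $8$ and $28$, and we do not know whether the polylogarithmic factor in the circumference can be replaced by a constant.

Our proof uses a separate adjuster for each scale, so it needs connectivity that grows with $k$. We know of no example showing that any growth is necessary, and we propose the following.

\begin{conjecture}
For every $k$ there is a number $c(k)$ such that every $3$-connected graph with circumference at least $c(k)$ contains $k$ cycles of consecutive even lengths, and contains $k$ cycles of consecutive lengths if it is non-bipartite.
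\end{conjecture}

The connectivity here could not be lowered to two. The $2$-connected non-bipartite graphs of Bondy and Vince~\cite{BV} have arbitrarily large minimum degree, and hence arbitrarily large circumference, but no two of their cycles have consecutive lengths.

\end{document}
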